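\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bN}{\overline{\mathbb{N}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FF}{\Fin\otimes\Fin}
\DeclareMathOperator{\supp}{supp}

\title{On Borel groups all of whose actions have equivariant compactifications}
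\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A topological group is a V-group if each of its continuous actions on a Tychonoff space has an equivariant compactification. By a theorem of de Vries, locally compact groups are V-groups. We show that the converse fails even for Borel groups: the real line and every infinite compact abelian group contain a dense Borel V-group which is meagre and Haar null. We also determine which analytic ideals on $\NN$ are V-groups as subgroups of the Cantor group. They are exactly those containing a copy of $\FF$. The main tool is a submeasure which replaces the Haar measure that these groups lack.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a topological group acting continuously on a Tychonoff space $X$. A basic question about such an action is whether $X$ embeds equivariantly in a compact Hausdorff $G$-space. If it does, $X$ is called \emph{$G$-Tychonoff}. Palais \cite{Palais} proved that this always holds when $G$ is a compact Lie group, and de Vries \cite{dV78} extended the result to all locally compact groups. Accordingly, $G$ is called a \emph{V-group} if all Tychonoff $G$-spaces are $G$-Tychonoff.

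The first group that is not a V-group was found by Megrelishvili \cite{Me88}. Megrelishvili and Scarr \cite{MS} then showed that an $\aleph_0$-bounded V-group must be locally precompact. In particular, the theorem of de Vries has a converse for Polish groups: a Polish V-group is locally compact. This says nothing about dense subgroups of locally compact groups. The problem of V-groups among the locally precompact and precompact groups is listed as open in \cite[Question 3.134]{Book}.

There is a good reason to expect the converse to persist for groups that are Borel, or analytic, in their completions. Equivariant compactifications come from averaging functions over the group, and a proper dense analytic subgroup of a locally compact Polish group is null for the Haar measure. In this paper we show that the converse nevertheless fails for Borel groups, and we find the exact dividing line within the class of analytic ideals.

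\subsection*{Borel V-groups}
An ideal of subsets of a countable set is a group under symmetric difference, and we give it the topology induced from the Cantor group. Let $\FF$ be the ideal of those subsets of $\NN\times\NN$ which have only finitely many infinite vertical sections. The following summarizes Corollary \ref{cor finfin} and Theorem \ref{thm abelian}.

\begin{theorem*}
The group $\FF$ is a V-group. Moreover, $\RR$ and every infinite compact abelian group contain a dense, meagre, Haar null Borel subgroup which is a V-group. None of these V-groups is locally compact.
\end{theorem*}

All these groups are explicit. The one in $\RR$ consists of the numbers $x$ for which $i!\,x$ tends to $0$ modulo $1$ along a copy of $\FF$.

\subsection*{Classification of analytic ideals}
Among analytic ideals, the example above accounts for all V-groups. We prove this in Theorem \ref{thm ideals}:

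\begin{theorem*}
An analytic ideal on $\NN$ is a V-group if and only if it contains a copy of $\FF$.
\end{theorem*}

In particular no $F_{\sigma\delta}$ ideal is a V-group, whereas $\FF$ is $F_{\sigma\delta\sigma}$. For arbitrary analytic subgroups of the Cantor group we obtain a sufficient condition (Theorem \ref{thm criterion}) and a necessary one (Theorem \ref{thm obstruction}). We do not know whether they agree in that generality.

\subsection*{A substitute for the Haar measure}
The averaging argument does not need additivity. It works with a submeasure on the completion of $G$, provided that compact sets missing a coset of $G$ have neighbourhoods of small submeasure. No non-zero Radon measure has this property when $G$ is a proper Borel subgroup. The heart of the paper is Theorem \ref{keythm}, which provides such a submeasure:

\begin{theorem*}
Let $\Omega=\prod_n\Omega_n$ be a countable product of non-empty compact metrizable spaces. There is a submeasure $\phi$ with $\phi(\Omega)=1$ and the following property. For any dense sets $D_n\subset\Omega_n$, every compact set disjoint from
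\[
\{x\in\Omega\mid x_n\in D_n\text{ for all but finitely many }n\}
\]
has open neighbourhoods of arbitrarily small submeasure.
\end{theorem*}

\subsection*{Related work}
Antonyan and Sanchis \cite{AS} obtained equivariant compactifications for actions of locally pseudocompact groups under additional hypotheses on the space; see also \cite[Question 3.136]{Book}. Our metrizable examples lie outside that class, since a metrizable locally pseudocompact group is locally compact. In the negative direction, Pestov \cite{Pestov} constructed an action with no non-trivial equivariant compactification.

Several ingredients of our proofs come from elsewhere. Lemma \ref{lem linked} is familiar from the proof that the additivity of measure is at most that of category \cite[Section 2.3]{BJ}. Submeasures defined by weighted covers and unrelated to any measure go back to Herer and Christensen \cite{HC}. Construction \ref{cons space} is modelled on the Tychonoff plank and corkscrew. The last step of the classification is a theorem of Laczkovich and Rec{\l}aw \cite{LR} and of Debs and Saint Raymond \cite{DSR}, recalled as Theorem \ref{thm separation}.

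\subsection{Notation and conventions}
All spaces and groups are Hausdorff, and actions are jointly continuous. We write $\NN=\{1,2,\ldots\}$, $\bN=\NN\cup\{\infty\}$ for its one-point compactification, and $\TT=\RR/\ZZ$. For $x\in\TT$ the distance from $x$ to $0$ is denoted by $|x|$.

An \emph{ideal} on a countably infinite set is assumed to contain all finite sets and not to contain the whole set. An ideal $\cI$ on $\NN$ \emph{contains a copy of $\FF$} if there is a bijection $b\colon\NN\times\NN\to\NN$ with $b(A)\in\cI$ for all $A\in\FF$. The ideal of finite subsets of $\NN$ is denoted by $\Fin$.

For subsets $D_n\subset\Omega_n$, $n\in\NN$, the \emph{restricted product} is
\[
{\prod}' D_n=\Big\{x\in\prod_n\Omega_n\;\Big|\;x_n\in D_n\text{ for all but finitely many }n\Big\}.
\]
It always carries the topology induced from the full product.

\section{Basics}
In this section we recall how $G$-Tychonoff spaces are recognized by functions. We then show that suitable functions can be produced by averaging against a submeasure.

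\subsection{\texorpdfstring{$G$}{G}-uniform functions}
A bounded continuous function $f\colon X\to\RR$ on a $G$-space is \emph{$G$-uniform} if $\sup_{x\in X}|f(ux)-f(x)|\to0$ as $u\to e$ in $G$. We use the following standard fact.

\begin{proposition}[\cite{dV77}]\label{prop uniform}
A Tychonoff $G$-space $X$ is $G$-Tychonoff if and only if for every closed $Z\subset X$ and every $x_0\notin Z$ there is a $G$-uniform function which vanishes on $Z$ and is positive at $x_0$.
\end{proposition}

\subsection{Averaging against a submeasure}
\begin{definition}
A \emph{submeasure} on a space $\Omega$ is a function $\phi$ from the set of all subsets of $\Omega$ to $[0,1]$ which is monotone and satisfies $\phi(\emptyset)=0$ and $\phi(A\cup B)\leq\phi(A)+\phi(B)$.

A set $S\subset\Omega$ is \emph{$\phi$-thick} if for every compact $C\subset\Omega\setminus S$ and every $\varepsilon>0$ there is an open set $N\supset C$ with $\phi(N)\leq\varepsilon$.
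\end{definition}

Note that a superset of a thick set is thick.

\begin{proposition}\label{prop averaging}
Let $L$ be a locally compact group and let $\psi$ be a right invariant submeasure on $L$ which is positive on non-empty open sets. Then every $\psi$-thick subgroup $G$ of $L$ is dense and is a V-group.
\end{proposition}
\begin{proof}
By thickness and positivity, $G$ meets every compact set with non-empty interior, so it is dense. For $A\subset G$ put $\bar\psi(A)=\psi(\overline A)$, with the closure taken in $L$. This is a right invariant submeasure on $G$. By density it is positive on non-empty open subsets of $G$. For $h\colon G\to\RR$ define
\[
\|h\|=\inf\big\{\varepsilon>0\;\big|\;\bar\psi(\{g\in G\mid |h(g)|>\varepsilon\})\leq\varepsilon\big\}.
\]
We have $\|-h\|=\|h\|\leq\sup|h|$ and $\|h+h'\|\leq\|h\|+\|h'\|$, and $\|\cdot\|$ is invariant under right translations.

Let $X$ be a Tychonoff $G$-space, $Z\subset X$ a closed set and $x_0\notin Z$. Choose open neighbourhoods $U$ of $e$ in $G$ and $V$ of $x_0$ such that $U^{-1}V\cap Z=\emptyset$. Choose a continuous $f\colon X\to[0,1]$ with $f(x_0)=1$ which vanishes outside $V$. Choose also a compactly supported continuous $w\colon L\to[0,1]$ with $w(e)=1$ which vanishes on $G\setminus U$. Put
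\[
h_x(g)=w(g)f(gx),\qquad \Phi(x)=\|h_x\|.
\]
If $x\in Z$, then $h_x=0$ and so $\Phi(x)=0$. The function $h_{x_0}$ exceeds $1/2$ on a non-empty open subset of $G$, so $\Phi(x_0)>0$. By Proposition \ref{prop uniform} it remains to show that $\Phi$ is $G$-uniform.

For $u\in G$ we have $h_{ux}(g)-h_x(gu)=(w(g)-w(gu))f(gux)$. Therefore
\[
|\Phi(ux)-\Phi(x)|\leq\sup_{g}|w(g)-w(gu)|,
\]
and the right hand side tends to $0$ as $u\to e$.

To prove continuity, fix $x\in X$ and $\varepsilon>0$. For each $g\in G$ choose an open set $O_g\subset L$ containing $g$ and a neighbourhood $V_g$ of $x$ such that
\[
|f(g'x')-f(g'x)|\leq\varepsilon\quad\text{for }g'\in O_g\cap G,\ x'\in V_g.
\]
The compact set $\supp w\setminus\bigcup_gO_g$ misses $G$, so it lies in an open set $N$ with $\psi(N)\leq\varepsilon$. By compactness there are $g_1,\ldots,g_r$ such that the closed set $C=\supp w\setminus(O_{g_1}\cup\cdots\cup O_{g_r})$ lies in $N$. For $x'\in V_{g_1}\cap\cdots\cap V_{g_r}$ we have $|h_{x'}-h_x|\leq\varepsilon$ on $G\setminus C$. Hence $|\Phi(x')-\Phi(x)|\leq\|h_{x'}-h_x\|\leq\varepsilon$.
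\end{proof}

On a compact group, invariance can be arranged afterwards.

\begin{theorem}\label{thm criterion}
Let $G$ be a subgroup of a compact group $K$. Suppose that there is a submeasure $\phi$ on $K$ with $\phi(K)>0$ for which every coset $Gt$ is thick. Let $q\colon L\to K$ be a continuous open surjective homomorphism from a locally compact group. Then every subgroup of $L$ containing $q^{-1}(G)$ is dense and is a V-group.
\end{theorem}
\begin{proof}
The formula $\psi(A)=\sup_{t\in K}\phi(At)$ defines a right invariant submeasure on $K$. It is positive on each non-empty open set, because finitely many right translates of that set cover $K$.

We claim that $G$ is $\psi$-thick. Let $C\subset K\setminus G$ be compact and let $\varepsilon>0$. For $t\in K$ the set $Ct$ misses $Gt$, so it lies in an open set $N_t$ with $\phi(N_t)\leq\varepsilon$. Since $C$ is compact, there are open sets $O_t\supset C$ and $W_t\ni t$ with $O_tW_t\subset N_t$. Cover $K$ by $W_{t_1},\ldots,W_{t_r}$ and put $O=\bigcap_iO_{t_i}$. Every right translate of $O$ lies in some $N_{t_i}$, so $\psi(O)\leq\varepsilon$. This proves the claim.

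Now $A\mapsto\psi(q(A))$ is a right invariant submeasure on $L$, positive on non-empty open sets. If a compact set $C\subset L$ misses $q^{-1}(G)$, then $q(C)$ misses $G$, and we may take preimages of its small neighbourhoods. Thus $q^{-1}(G)$ is thick and Proposition \ref{prop averaging} applies.
\end{proof}

\section{A submeasure on countable products}
In this section we construct the submeasure. Throughout, $\Omega_1,\Omega_2,\ldots$ are non-empty compact metrizable spaces and $\Omega=\prod_n\Omega_n$. We put $\Omega_{<n}=\prod_{j<n}\Omega_j$, so that $\Omega_{<1}$ is a point, and we write $x_{<n}$ for the image of $x\in\Omega$ in $\Omega_{<n}$.

We start with a single factor. The lemma is known (see \cite[Section 2.3]{BJ}); we include a proof of the form we need.

\begin{lemma}\label{lem linked}
For every $n$ there is a family $\cH_n$ of closed subsets of $\Omega_n$ such that:
\begin{enumerate}
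\item every dense open subset of $\Omega_n$ contains a member of $\cH_n$;
\item any $n$ members of $\cH_n$, not necessarily distinct, have a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_1,U_2,\ldots$ be a base of non-empty open sets, listed with repetitions if necessary. Put a closed set $H$ in $\cH_n$ if there are integers $1=a_0\leq a_1\leq\cdots\leq a_n$ with the following property: for $1\leq l\leq n$ and $i\leq a_{l-1}$ there is $i'\leq a_l$ with $U_{i'}\subset U_i\cap H$.

Let $O$ be dense and open. Given $a_{l-1}$, choose for each $i\leq a_{l-1}$ a basic set whose closure lies in $U_i\cap O$, and let $a_l\geq a_{l-1}$ bound the indices of the chosen sets. The union of the finitely many closures chosen in $n$ steps belongs to $\cH_n$. This proves (1).

For (2), let $H_1,\ldots,H_n\in\cH_n$ have associated integers $a^j_l$, $1\leq j\leq n$. For $l=1,\ldots,n$ let $j_l$ minimize $a^j_l$ among the indices $j\notin\{j_1,\ldots,j_{l-1}\}$. Starting from $i_0=1$, we choose $i_l\leq a_l^{j_l}$ with
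\[
U_{i_l}\subset U_{i_{l-1}}\cap H_{j_l}.
\]
This is possible for $l=1$ because $i_0=a_0^{j_1}$, and for $l>1$ because $i_{l-1}\leq a_{l-1}^{j_{l-1}}\leq a_{l-1}^{j_l}$. The set $U_{i_n}$ is contained in all the $H_j$.
\end{proof}

\begin{definition}\label{def phi}
\leavevmode
\begin{enumerate}
\item A \emph{strategy} is a function $\sigma$ which assigns to every $n$ and every $s\in\Omega_{<n}$ a set $\sigma(s)\in\cH_n$. No continuity is required.
\item A point $x\in\Omega$ \emph{follows $\sigma$ from $m$} if $x_n\in\sigma(x_{<n})$ for all $n\geq m$.
\item A set $A\subset\Omega$ is \emph{$m$-small} if there is a strategy $\sigma$ such that no point of $A$ follows $\sigma$ from $m$.
\item For $A\subset\Omega$ we put
\[
\phi(A)=\inf\Big\{\sum_{i=1}^r\frac1{m_i}\;\Big|\;r\geq0,\ A\subset A_1\cup\cdots\cup A_r,\ A_i\text{ is $m_i$-small}\Big\}
\]
if this infimum is less than $1$, and $\phi(A)=1$ otherwise.
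\end{enumerate}
\end{definition}

It is immediate that $\phi$ is a submeasure.

\begin{theorem}\label{keythm}
We have $\phi(\Omega)=1$. For any dense subsets $D_n\subset\Omega_n$, the restricted product $\prod'D_n$ is $\phi$-thick.
\end{theorem}
\begin{proof}
Let $A_1,\ldots,A_r$ be such that $A_i$ is $m_i$-small, as witnessed by a strategy $\sigma_i$, and suppose that $\sum_i1/m_i<1$. For each $n$, fewer than $n$ indices $i$ satisfy $m_i\leq n$. By Lemma \ref{lem linked}(2) we can therefore choose recursively
\[
x_n\in\bigcap_{i\,:\,m_i\leq n}\sigma_i(x_{<n}),
\]
where the intersection of the empty family is $\Omega_n$. The resulting point follows $\sigma_i$ from $m_i$ for every $i$, so it lies in no $A_i$. Thus $\phi(\Omega)=1$.

Now fix a compact set $C$ disjoint from $\prod'D_n$. Call a set $W\subset\Omega_{<n}$ \emph{safe} if there are an open set $N\supset C$ and a strategy $\sigma$ such that no point $x\in N$ with $x_{<n}\in W$ follows $\sigma$ from $n$. We will show that $\Omega_{<m}$ is safe for every $m$. This says that $C$ has an $m$-small open neighbourhood for every $m$, which proves the theorem.

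A subset of a safe set is safe. If $W_1,W_2\subset\Omega_{<n}$ are safe, with witnesses $(N_1,\sigma_1)$ and $(N_2,\sigma_2)$, then $W_1\cup W_2$ is safe. Indeed, take $N_1\cap N_2$ and the strategy which agrees with $\sigma_1$ on all sequences extending an element of $W_1$, and with $\sigma_2$ elsewhere. Call a point of $\Omega_{<n}$ \emph{good} if it has a safe neighbourhood, and \emph{bad} otherwise. The good points form an open set, and every compact set of good points has a safe neighbourhood.

We claim that if $s\in\Omega_{<n}$ is bad, then $(s,d)\in\Omega_{<n+1}$ is bad for some $d\in D_n$. Suppose not. Then the set of $y\in\Omega_n$ for which $(s,y)$ is good is open and dense, so it contains some $H\in\cH_n$. The compact set $\{s\}\times H$ has a safe neighbourhood. Hence there is a neighbourhood $W$ of $s$ such that $W\times H$ is safe, say with witnesses $(N,\sigma)$. Let $\sigma'$ take the constant value $H$ on $\Omega_{<n}$ and agree with $\sigma$ elsewhere. If $x_{<n}\in W$ and $x$ follows $\sigma'$ from $n$, then $x_{<n+1}\in W\times H$ and $x$ follows $\sigma$ from $n+1$, so $x\notin N$. Thus $W$ is safe and $s$ is good, which proves the claim.

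Suppose that $\Omega_{<m}$ contains a bad point. Applying the claim repeatedly we obtain $x\in\Omega$ such that $x_n\in D_n$ and $x_{<n}$ is bad for all $n\geq m$. Then $x\in\prod'D_n$, so $x\notin C$. Since $C$ is closed, there are $n\geq m$ and a closed neighbourhood $W$ of $x_{<n}$ such that $W\times\prod_{j\geq n}\Omega_j$ misses $C$. The complement of this product, together with any strategy, shows that $W$ is safe. This contradicts the fact that $x_{<n}$ is bad. So all points of the compact space $\Omega_{<m}$ are good, and $\Omega_{<m}$ is safe.
\end{proof}

\section{Borel V-groups}
We now combine Theorems \ref{thm criterion} and \ref{keythm}. By the theorems of Steinhaus--Weil and Pettis, a Borel subgroup of a $\sigma$-compact locally compact group is either open, or both Haar null and meagre. Also, a locally compact subgroup is closed. So a proper dense Borel subgroup is null, meagre and not locally compact.

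\subsection{Restricted products}
\begin{theorem}\label{thm restricted}
Let $K_n$ be compact metrizable groups and let $D_n\subset K_n$ be dense subgroups. Then every subgroup of $\prod_nK_n$ containing $\prod'D_n$ is a V-group.
\end{theorem}
\begin{proof}
The right coset of $\prod'D_n$ containing $t$ is $\prod'D_nt_n$, which is thick by Theorem \ref{keythm}. Apply Theorem \ref{thm criterion} with $q$ the identity.
\end{proof}

\begin{corollary}\label{cor finfin}
The group $\FF$ is an $F_{\sigma\delta\sigma}$ subgroup of the Cantor group which is a V-group and is not locally compact. Every ideal containing a copy of $\FF$ is a V-group.
\end{corollary}
\begin{proof}
Take $K_n=(\ZZ/2)^{\NN}$ and $D_n=\Fin$, so that $\prod'D_n=\FF$. It is a proper dense subgroup, and it is $F_{\sigma\delta\sigma}$ because each $D_n$ is countable. For the last statement, note that a bijection $\NN\times\NN\to\NN$ induces an isomorphism of the corresponding Cantor groups.
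\end{proof}

\begin{corollary}\label{cor closed}
Every precompact metrizable group $D$ is isomorphic to a closed subgroup of a precompact metrizable V-group. If $D$ is Borel in its completion, then the V-group can be chosen to be Borel in its completion.
\end{corollary}
\begin{proof}
Let every $K_n$ be the completion of $D$ and let $D_n=D$. The group $\prod'D_n$ meets the diagonal of $\prod_nK_n$ in a copy of $D$.
\end{proof}

\subsection{Subgroups of \texorpdfstring{$\RR$}{R} and of compact abelian groups}
Fix a bijection $\NN\times\NN\to\NN$, and let $\mathcal K$ be the ideal on $\NN$ corresponding to $\FF$.

\begin{theorem}\label{thm abelian}
Let $L$ be $\RR$ or an infinite compact abelian group. Then $L$ has a dense, meagre, Haar null Borel subgroup which is a V-group.
\end{theorem}
\begin{proof}
An infinite discrete abelian group contains $\ZZ$, a Pr\"ufer group, or an infinite direct sum of groups of prime order. By Pontryagin duality, and directly for $L=\RR$, there is a continuous open surjection $q\colon L\to K$, where $K$ is $\TT$, $\ZZ_p$ or $\prod_{i\in\NN}\ZZ/p_i$. It suffices to find a proper Borel subgroup $G\subset K$ satisfying the hypothesis of Theorem \ref{thm criterion}, for then $q^{-1}(G)$ is as required.

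In each case we will give a proper Borel subgroup $G$, finite sets $A_i$, and a continuous surjection $\pi\colon\Omega=\prod_iA_i\to K$ such that
\begin{equation}\label{eq digits}
\{i\mid d_i\neq d_i'\}\in\mathcal K\quad\Longrightarrow\quad\pi(d)-\pi(d')\in G.
\end{equation}
Let us first see that this is enough. The fixed bijection groups the factors of $\Omega$ into compact spaces $\Omega_n$, and we let $\phi$ be the submeasure of Theorem \ref{keythm}. For $d'\in\Omega$, the set $E(d')$ of those $d$ satisfying the hypothesis of \eqref{eq digits} is a restricted product of dense sets, so it is $\phi$-thick. Put $\phi_K(A)=\phi(\pi^{-1}A)$. If a compact set $C\subset K$ misses $G+\pi(d')$, then $\pi^{-1}C$ misses $E(d')$. So it lies in an open set $N$ with $\phi(N)\leq\varepsilon$. The open set $N'=K\setminus\pi(\Omega\setminus N)$ contains $C$ and satisfies $\phi_K(N')\leq\varepsilon$. Thus every coset of $G$ is $\phi_K$-thick, and $\phi_K(K)=1$.

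If $K=\prod_i\ZZ/p_i$, let $\pi$ be the identity and let $G$ consist of the elements whose support lies in $\mathcal K$.

In the other two cases we take $A_i=\{0,\ldots,r_i-1\}$, and define $r_i$, $\pi$ and characters $\chi_i\colon K\to\TT$ as follows, with $a_i=i(i+1)/2$:
\begin{align*}
K&=\TT:& r_i&=i+1,& \pi(d)&=\sum_i\frac{d_i}{(i+1)!},& \chi_i(x)&=i!\,x;\\
K&=\ZZ_p:& r_i&=p^i,& \pi(d)&=\sum_id_i\,p^{a_{i-1}},& \chi_i(x)&=\frac{x\bmod p^{a_i}}{p^{a_i}}.
\end{align*}
In both cases $r_i\to\infty$ and
\begin{equation}\label{eq character}
\chi_i(\pi(d))=\frac{d_i}{r_i}+\theta\quad\text{for some }0\leq\theta\leq\frac1{r_i}.
\end{equation}
Put
\[
G=\big\{x\in K\;\big|\;\{i\mid|\chi_i(x)|>1/k\}\in\mathcal K\text{ for all }k\in\NN\big\}.
\]
This is a Borel subgroup, because $\mathcal K$ is a Borel ideal. Since $\mathcal K$ contains the finite sets, \eqref{eq character} implies \eqref{eq digits}. Finally, for $d_i=\lfloor r_i/2\rfloor$ we have $\chi_i(\pi(d))\to1/2$, so $G\neq K$.
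\end{proof}

\begin{remark}
Proposition \ref{prop averaging} can also be applied to the Haar measure of a compact group, but the proper subgroups that it then covers are not measurable. For our examples no measure could do the work of $\phi$. If $G$ is a proper dense Borel subgroup of a compact metrizable group $K$, then an invariant Borel probability measure on $G$ would be $K$-invariant by density. It would thus be the Haar measure, for which $G$ is null.
\end{remark}

\section{An obstruction}
In this section we prove the necessary condition used in the classification. Throughout, $K$ is a metrizable profinite abelian group, written additively, and $G$ is a dense subgroup.

\begin{theorem}\label{thm obstruction}
Suppose that $G$ is contained in a union of compact sets $C_1,C_2,\ldots\subset K$, each of which is disjoint from some coset of $G$. Then $G$ is not a V-group.
\end{theorem}

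\subsection{Invariant functions of clopen sets}
Let $\mathcal A$ be the algebra of clopen subsets of $K$. For $B_m,B\in\mathcal A$ we write $B_m\to_GB$ if every point of $G$ has a neighbourhood in $K$ which is disjoint from the symmetric difference $B_m\triangle B$ for all large $m$.

\begin{lemma}\label{lem flip}
Assume the hypothesis of Theorem \ref{thm obstruction}. Let $\nu\colon\mathcal A\to\RR$ be invariant under translations by $G$, and suppose that $B_m\to_GB$ implies $\nu(B_m)\to\nu(B)$. Then $\nu(\emptyset)=\nu(K)$.
\end{lemma}
\begin{proof}
A clopen set has an open stabilizer and $G$ is dense, so $\nu$ is invariant under all of $K$. Let $K_1\supset K_2\supset\cdots$ be open subgroups forming a base at $0$. Suppose that a compact set $C$ misses $G+t$, and put $N_m=C+K_m\in\mathcal A$. Since $C-t$ misses $G$, we have $(B\cup N_m)-t\to_GB-t$ for every $B\in\mathcal A$. By invariance, $\nu(B\cup N_m)\to\nu(B)$.

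Given $\varepsilon>0$, we can therefore choose clopen sets $\emptyset=B_0\subset B_1\subset\cdots$ with $C_j\subset B_j$ and $|\nu(B_j)-\nu(B_{j-1})|\leq2^{-j}\varepsilon$. These sets are open and cover $G$, so $B_j\to_GK$. Hence $|\nu(K)-\nu(\emptyset)|\leq\varepsilon$.
\end{proof}

\subsection{A space without an equivariant compactification}
We build a $G$-space on which every invariant continuous function gives rise to functions $\nu$ as in Lemma \ref{lem flip}.

\begin{construction}\label{cons space}
Let $\Lambda$ be the set of functions on $K$ of the form $n+1_B$, where $n\geq0$ is an integer and $B\in\mathcal A$. The group $G$ acts on $\Lambda$ by $(g\lambda)(y)=\lambda(y+g)$, with open stabilizers. Let $S$ be the set of all families
\[
s=(\lambda_{s,m})_{m\in\bN},\qquad\lambda_{s,m}=n+1_{B_m},
\]
where $n$ does not depend on $m$ and $B_m\to_GB_\infty$. Let $T=S\times\omega_1$ with the discrete topology. For $t=(s,\alpha)\in T$ write $\lambda_{t,m}=\lambda_{s,m}$.

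Let $R$ be obtained from the product space $\bN\times\bN$ by making all points $(m,k)$ with $k\neq\infty$ isolated. Put
\[
Y_0=G\times T\times R,
\]
with $G$ acting by translation on the first factor. For $\lambda\in\Lambda$ and $k\in\NN$ let
\[
W(\lambda,k)=\{(g,t,m,k)\in Y_0\mid g\lambda_{t,m}=\lambda\}.
\]
These sets are pairwise disjoint and clopen in $Y_0$, and $gW(\lambda,k)=W(g\lambda,k)$.

Let $Y=Y_0\sqcup(\Lambda\times\NN)$, with the action $g(\lambda,k)=(g\lambda,k)$ on the second part. We declare $Y_0$ to be an open subspace. The basic neighbourhoods of $(\lambda,k)$ are the sets
\begin{equation}\label{eq anchor}
\{(\lambda,k)\}\cup\big(W(\lambda,k)\setminus(G\times T_0\times R)\big),\qquad T_0\subset T\text{ finite}.
\end{equation}
Define an integer-valued function $f$ on $Y$ by
\[
f(g,t,m,k)=\lambda_{t,m}(g),\qquad f(\lambda,k)=\lambda(0).
\]
Finally, let $X=Y\sqcup\{z\}$, where $Y$ is open and $z$ is a fixed point with basic neighbourhoods
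\[
U_n=\{z\}\cup\{y\in Y\mid f(y)\geq n\}.
\]
\end{construction}

\begin{lemma}\label{lem space}
The space $X$ is Tychonoff and the action of $G$ on it is continuous.
\end{lemma}
\begin{proof}
The space $Y_0$ has a base of clopen sets. The sets $G\times\{t\}\times R$ and the sets \eqref{eq anchor} are clopen in $Y$, so $Y$ has such a base as well.

By the definition of $\to_G$, the map $(g,m)\mapsto\lambda_{t,m}(g)$ is continuous on $G\times\bN$ for every $t$. So $f$ is continuous on $Y_0$. It is constant on each set \eqref{eq anchor}, so it is continuous on $Y$. It follows that the sets $U_n$ are clopen in $X$, and so are all clopen subsets of $Y$ on which $f$ is bounded. Thus $X$ has a base of clopen sets. Each point is the intersection of its neighbourhoods, so $X$ is Tychonoff.

The action is continuous on $Y_0$. An element of $G$ permutes the sets \eqref{eq anchor}, and each of these sets is invariant under an open subgroup. This gives continuity at the points of $G\times(\Lambda\times\NN)$. Two values of a function in $\Lambda$ differ by at most $1$, so $|f(gy)-f(y)|\leq1$ for all $g\in G$ and $y\in Y$. Hence $GU_{n+1}\subset U_n$, which gives continuity at the points of $G\times\{z\}$.
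\end{proof}

\begin{proof}[Proof of Theorem \ref{thm obstruction}]
Write $\mathbf n\in\Lambda$ for the constant function with value $n$, and let $Z=\{\mathbf 0\}\times\NN$. This set consists of fixed points and misses $U_1$. Suppose that $X$ is $G$-Tychonoff. By Proposition \ref{prop uniform} there is a $G$-uniform function $F_0$ with $F_0(z)=1$ and $F_0|_Z=0$. Put
\[
F(x)=\sup_{g\in G}F_0(gx).
\]
Since $G$ is precompact and $F_0$ is $G$-uniform, $F$ is a uniform limit of maxima of finitely many translates of $F_0$. So $F$ is continuous and invariant, with $F(z)=1$ and $F|_Z=0$.

Fix $s\in S$. For $m\in\bN$ and $k\in\NN$, every neighbourhood of $(\lambda_{s,m},k)$ contains $(0,t,m,k)$ for all but finitely many $t\in\{s\}\times\omega_1$. Hence
\[
F(0,t,m,k)=F(\lambda_{s,m},k)
\]
for all but countably many such $t$. Choose one $t$ for which this holds for all $m\in\bN$ and $k\in\NN$. Letting $k\to\infty$, we see that the limit
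\[
\mu(\lambda_{s,m}):=\lim_{k\to\infty}F(\lambda_{s,m},k)
\]
exists and equals $F(0,t,m,\infty)$. As $(m,\infty)\to(\infty,\infty)$ in $R$, we also get $\mu(\lambda_{s,m})\to\mu(\lambda_{s,\infty})$.

Every element of $\Lambda$ occurs in a constant family, so $\mu$ is defined on all of $\Lambda$. It is $G$-invariant because $F$ is. We have shown that for each $n\geq0$ the function $\nu(B)=\mu(n+1_B)$ satisfies the assumptions of Lemma \ref{lem flip}. Therefore $\mu(\mathbf n)=\mu(\mathbf{n+1})$ for all $n$, and so $\mu(\mathbf n)=\mu(\mathbf 0)=0$.

On the other hand, all the points $(\mathbf n,k)$ lie in $U_n$. Continuity at $z$ gives $\mu(\mathbf n)\to F(z)=1$, a contradiction. By Lemma \ref{lem space}, $G$ is not a V-group.
\end{proof}

\section{Analytic ideals}
In this section we show that for analytic ideals the two conditions meet. An ideal $\cI$ on $\NN$ is a dense subgroup of $(\ZZ/2)^{\NN}$. Its dual filter $\cI^*=\{\NN\setminus A\mid A\in\cI\}$ is one of its cosets. The following result was proved for Borel ideals in \cite{LR} and for analytic ideals in \cite{DSR}.

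\begin{theorem}[\cite{LR}, \cite{DSR}]\label{thm separation}
Let $\cI$ be an analytic ideal on $\NN$. There is an $F_\sigma$ subset of $(\ZZ/2)^{\NN}$ containing $\cI$ and disjoint from $\cI^*$ if and only if $\cI$ does not contain a copy of $\FF$. These conditions hold for every $F_{\sigma\delta}$ ideal.
\end{theorem}

\begin{theorem}\label{thm ideals}
For an analytic ideal $\cI$ on $\NN$ the following are equivalent:
\begin{enumerate}
\item $\cI$ is a V-group;
\item every $F_\sigma$ set containing $\cI$ meets $\cI^*$;
\item $\cI$ contains a copy of $\FF$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) fails, then $\cI$ is covered by countably many compact sets disjoint from the coset $\cI^*$, and (1) fails by Theorem \ref{thm obstruction}. Condition (2) implies (3) by Theorem \ref{thm separation}, and (3) implies (1) by Corollary \ref{cor finfin}.
\end{proof}

\begin{example}
\leavevmode
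\begin{enumerate}
\item No $F_{\sigma\delta}$ ideal is a V-group. This applies to $\Fin$, to the ideal of sets of asymptotic density zero, and to the ideal of nowhere dense subsets of $\mathbb Q$.
\item By the proof of Corollary \ref{cor closed}, the group $\Fin$ is isomorphic to a closed subgroup of $\FF$. So a closed subgroup of a Borel V-group need not be a V-group.
\end{enumerate}
\end{example}

\end{document}
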